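\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\makeatletter
\@addtoreset{step}{theorem}
\makeatother

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\VO}{\mathrm{VO}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

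\title{Quantum symmetry of generalized polygons and polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the incidence graph of a finite thick generalized $n$-gon has no quantum symmetry when $n \ge 3$, and that its collinearity graph has none when $n \ge 4$.
The same holds for every finite classical polar graph of rank at least two, apart from the grids $\rO^+(4,q)$.
The special case $\rO^-(6,q)$ was conjectured by Schmidt and Yamashita, and it completes the determination of the quantum automorphism groups of $3$-transitive graphs.
We also find that quantum isomorphic thick generalized polygons have isomorphic incidence graphs.
The main tool is the double transitivity of the groups of projectivities, so that no assumption on automorphisms is needed.
\end{abstract}

\maketitle

\section{Introduction}

To a finite graph $X$ one can attach a compact quantum group $\Aut^+(X)$, which lies between the usual automorphism group and Wang's quantum permutation group~\cite{Wan98}.
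The construction goes back to Bichon~\cite{Bic03} and, in the form used here, to Banica~\cite{Ban05}.
The graph is said to have no quantum symmetry if $\Aut^+(X) = \Aut(X)$.
This property has been decided for small vertex-transitive graphs by Banica and Bichon~\cite{BB07}, for several families of distance-transitive graphs by Schmidt~\cite{Sch20}, and for many circulant graphs of prime order, see~\cite{Mar26} and the references there.

Schmidt and Yamashita~\cite{SY25} took up the problem for $3$-transitive graphs, in which isomorphisms between induced subgraphs on at most three vertices extend to automorphisms.
Working through the list of Cameron and Macpherson~\cite{CM85}, they described $\Aut^+(X)$ in all cases but one infinite family, the orthogonal polar graphs $\rO^-(6,q)$ with $q > 3$.
They ruled out quantum symmetry by hand for $q = 2$ and by computer for $q = 3$, and conjectured that there is none for any $q$.

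The graph $\rO^-(6,q)$ is the collinearity graph of a generalized quadrangle whose lines have $q+1$ points.
A quantum automorphism induces quantum permutations of the points on a line, and the difficulty is to see that these are classical.
This is automatic for three points, but not for four or more.
The same difficulty arises for all generalized polygons.
For projective planes, Banica~\cite[Remark 8.4]{Ban05} asked whether the incidence graphs that are not vertex-transitive could still be quantum homogeneous.

Our main theorem (Theorem~\ref{thm:main}) says that finite thick generalized polygons, classical or not, have no quantum symmetry, and that neither do the classical polar graphs of higher rank.
In particular it proves the conjecture of Schmidt and Yamashita, which removes the exception from their theorem (Corollary~\ref{cor:3-trans}), and it answers Banica's question in the negative.
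To our knowledge, only finitely many of the graphs in the theorem had been treated before.

The proof uses projectivities in place of automorphisms.
The projectivities of a line form a doubly transitive group, a fact due to Knarr~\cite{Kna88} for general polygons.
We show that the quantum permutations induced on a line normalize this group in a suitable sense, and that any quantum permutation with this property is classical (Theorem~\ref{thm:criterion}).
This criterion is the main new ingredient.
We combine it with the elementary calculus of~\cite{Sch20}, and at one point in Section~\ref{sec:polar} with an argument from~\cite{SY25}.
No machine computation enters the proof of the main theorem.

\section{Preliminaries}

All graphs are finite and simple.
We write $A_X$ for the adjacency matrix of $X$, $d$ for the distance, $S_i(a)$ for the set of vertices at distance $i$ from $a$, and $N(a) = S_1(a)$.

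\subsection{Quantum isomorphisms}

A \emph{magic unitary} is a finite matrix $u = (u_{ax})$ of projections in a nonzero unital C$^*$-algebra whose rows and columns sum to $1$.
Such a matrix is square, and distinct entries of a row or a column are orthogonal.
For sets of indices $S$ and $T$ we put
\[
u_{S,x} = \sum_{a \in S} u_{ax}, \qquad u_{a,T} = \sum_{x \in T} u_{ax}.
\]
We say that \emph{the rows $a$ and $b$ commute} if $u_{ax} u_{by} = u_{by} u_{ax}$ for all $x, y$, and that $u$ is \emph{classical} if any two rows commute.

A \emph{quantum isomorphism} from $X$ to $X'$ is a magic unitary satisfying $A_X u = u A_{X'}$, see~\cite{AMR19,LMR20}.
Its transpose is a quantum isomorphism from $X'$ to $X$.
If $u$ is classical, any character of the algebra generated by its entries turns it into an ordinary isomorphism.
The algebra $C(\Aut^+(X))$ is the universal C$^*$-algebra generated by the entries of a quantum isomorphism from $X$ to itself.
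Thus $X$ has no quantum symmetry exactly when all of these are classical.

The following rules are standard, see~\cite[Section 3]{Sch20} and~\cite{LMR20}.
We include the short proofs.

\begin{lemma}\label{lem:intertwiner}
Let $u$ be a magic unitary, and let $M, M'$ be scalar matrices with $M u = u M'$.
Then $u_{ax} u_{by} = 0$ unless $M_{ab} = M'_{xy}$.
\end{lemma}

\begin{proof}
Multiply $\sum_c M_{ac} u_{cy} = \sum_z u_{az} M'_{zy}$ by $u_{ax}$ on the left and by $u_{by}$ on the right.
\end{proof}

Taking powers of the adjacency matrices, we see that a quantum isomorphism satisfies
\begin{equation}\label{eq:dist}
u_{ax} u_{by} = 0 \quad \text{unless} \quad d(a,b) = d(x,y).
\end{equation}
It follows that
\begin{equation}\label{eq:sphere}
u_{a,S_i(z)} = u_{a,S_i(z)}\, u_{S_i(a),z} = u_{S_i(a),z}.
\end{equation}
For $i = 1$ the same computation gives a converse: a magic unitary is a quantum isomorphism if $u_{ax} u_{by} = 0$ whenever exactly one of $(a,b)$ and $(x,y)$ is an edge.

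\begin{lemma}\label{lem:rules}
Let $u$ be a quantum isomorphism from $X$ to $X'$.
\begin{enumerate}
\item\label{it:sandwich} If $u_{ax} u_{by} u_{a\tilde x} = 0$ for all $y$ and all $x \neq \tilde x$, then the rows $a$ and $b$ commute.
\item\label{it:adjacent} If $X'$ has no $4$-cycles, then the rows of adjacent vertices commute.
\item\label{it:unique} If $S_i(a) \cap S_j(b) = \{c\}$, then $u_{cz} = u_{a,S_i(z)}\, u_{b,S_j(z)}$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\eqref{it:sandwich}, summing over $\tilde x$ shows that $u_{ax} u_{by} = u_{ax} u_{by} u_{ax}$, which is selfadjoint.
In~\eqref{it:adjacent}, for adjacent $a, b$ and $x \neq \tilde x$, the sum $\sum_y u_{ax} u_{by} u_{a\tilde x}$ is zero.
Only a common neighbor $y$ of $x$ and $\tilde x$ can contribute, and there is at most one, so every term is zero.
Finally,~\eqref{it:unique} follows from~\eqref{eq:sphere} and the orthogonality in the column $z$.
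\end{proof}

\subsection{Generalized polygons}\label{sec:prelim-polygons}

A \emph{partial linear space} is a finite set of points together with a family of subsets, called lines, such that two distinct points lie on at most one line.
Its \emph{incidence graph} is the bipartite graph joining each line to its points; it has no $4$-cycles.
Its \emph{collinearity graph} joins two distinct points $a, b$ when they lie on a line, which is then denoted by $ab$.
We write $a^\perp$ for the set consisting of $a$ and the points collinear with it, and $S^\perp = \bigcap_{a \in S} a^\perp$.

For $n \ge 3$, a \emph{generalized $n$-gon} is a partial linear space whose incidence graph $\Gamma$ has diameter $n$ and girth $2n$, see~\cite{VM98}.
It is \emph{thick} if every vertex of $\Gamma$ has at least three neighbors.
The thick generalized $3$-gons are the projective planes.
By the condition on the girth, a non-backtracking walk of length at most $n$ in $\Gamma$ is a geodesic, and one of length less than $n$ is determined by its endpoints.

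Two vertices $a, a'$ of $\Gamma$ are \emph{opposite} if $d(a,a') = n$.
In this case each $b \in N(a)$ has distance $n-1$ from $a'$, so there is a unique $b' \in N(a')$ with $d(b,b') = n-2$.
By symmetry, $b \mapsto b'$ is a bijection from $N(a)$ to $N(a')$.

\subsection{Polar graphs}

Consider a finite-dimensional vector space over a finite field $\bF$ with a nondegenerate alternating, Hermitian or quadratic form.
The totally singular (in the first two cases, totally isotropic) subspaces of dimension $1$, $2$ and $3$ are the points, lines and planes of a \emph{classical polar space}.
Its \emph{rank} is the Witt index of the form, and its collinearity graph is the \emph{polar graph}.
The graphs of the hyperbolic and elliptic quadratic forms on $\bF_q^{2m}$ are denoted by $\rO^+(2m,q)$ and $\rO^-(2m,q)$; they have rank $m$ and $m-1$.
In characteristic $2$, a quadratic form in odd dimension gives the same geometry as an alternating form in one dimension less.
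We may therefore assume that the bilinear or Hermitian form defining orthogonality is nondegenerate.

We use the following standard facts, see~\cite[Chapter 2]{BVM22}.
\begin{itemize}
\item[(P1)] Distinct points are collinear exactly when they are orthogonal. A point is orthogonal to one or to all points of a line. No point is orthogonal to all points.
\item[(P2)] In rank $r \ge 2$, the lines through a point are the points of a polar space of the same type and of rank $r-1$, the \emph{residue}. Two of them are orthogonal in the residue exactly when they are orthogonal as subspaces.
\item[(P3)] The isometry group is transitive on the totally singular subspaces of each dimension, and each such subspace is perfectly paired by the form with another one. In particular, all residues are isomorphic.
\item[(P4)] A polar space of rank $2$ is a generalized quadrangle. It is thick except in the case of the grid $\rO^+(4,q)$, which is the Hamming graph $\rH(2,q+1)$.
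\end{itemize}

\section{Main theorem}

\begin{theorem}\label{thm:main}
The following graphs have no quantum symmetry:
\begin{enumerate}
\item\label{it:main-inc} the incidence graph of any finite thick generalized $n$-gon with $n \ge 3$;
\item\label{it:main-col} the collinearity graph of any finite thick generalized $n$-gon with $n \ge 4$;
\item\label{it:main-pol} any finite classical polar graph of rank at least $2$ that is not of the form $\rO^+(4,q)$.
\end{enumerate}
Moreover, every quantum isomorphism between two graphs from~\eqref{it:main-inc}, or between two graphs from~\eqref{it:main-col}, is classical.
In particular, two such graphs are isomorphic if they are quantum isomorphic.
\end{theorem}

The restrictions cannot be dropped.
The collinearity graph of a projective plane is complete, and $\rO^+(4,q)$, which comes from a non-thick quadrangle, has quantum symmetry for $q \ge 3$ by~\cite{Sch20}.

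By (P4), the graph $\rO^-(6,q)$ already belongs to case~\eqref{it:main-col}.
This proves~\cite[Conjecture 3.2]{SY25} and gives the following complete form of~\cite[Theorem 3.1]{SY25}.

\begin{corollary}\label{cor:3-trans}
Up to taking the complement, every $3$-transitive graph $X$ falls under one of the following cases.
\begin{enumerate}
\item It is the pentagon, $\rH(2,3)$, the McLaughlin graph, or $\rO^-(6,q)$ for an arbitrary prime power $q$. Then $\Aut^+(X) = \Aut(X)$.
\item It is the Higman--Sims graph, $\rH(2,m)$ with $m \ge 4$, or an affine polar graph $\VO^\pm(2k,2)$ with $k \ge 2$. Then $\Aut^+(X)$ is monoidally equivalent to a deformation $G_t$, $t > 0$, of a group $G = \PO(n)$ or $\PSp(n)$.
\item It consists of $m \ge 1$ disjoint copies of $\rK_n$. Then $\Aut^+(X)$ is the free wreath product $\rS_n^+ \wr_* \rS_m^+$.
\end{enumerate}
\end{corollary}

The new part of the corollary is the case of $\rO^-(6,q)$ with $q > 3$.
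The list of graphs is that of~\cite[Corollary 1.2]{CM85}, and $\rH(2,3)$ is treated in~\cite{BB07}.
The other assertions are quoted from~\cite[Theorem 3.1]{SY25}, which incorporates earlier results such as~\cite{Bic04,Gro21,Kup97}.

Let us compare Theorem~\ref{thm:main} with the other cases considered in the literature.

\begin{example}
Schmidt~\cite{Sch20} proved the absence of quantum symmetry for the Heawood graph and the Tutte $8$-cage, which belong to case~\eqref{it:main-inc}, and for the Kneser graph $K(6,2)$, which belongs to case~\eqref{it:main-col}.
In these examples every line has three points.
The Tutte $12$-cage, which was left as a question in that paper, is the incidence graph of a thick generalized hexagon and is covered as well.
\end{example}

\begin{example}
The quantum automorphism group of the incidence graph of a finite projective plane acts transitively only when the classical one does.
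For instance, the Hall plane of order $9$ is not self-dual, so its incidence graph is not quantum homogeneous.
This answers the question in~\cite[Remark 8.4]{Ban05}.
\end{example}

After developing the main tool in Section~\ref{sec:local}, we prove the three cases of Theorem~\ref{thm:main} as Theorem~\ref{thm:incidence}, Corollary~\ref{cor:collinearity} and Theorem~\ref{thm:polar}.

\section{Projectivities and local commutativity}\label{sec:local}

\subsection{A commutativity criterion}

Let $v = (v_{by})_{b \in \Omega, y \in \Omega'}$ be a magic unitary over a C$^*$-algebra $\cA$.
For $g \in \Sym(\Omega)$ and $h \in \Sym(\Omega')$, consider the linear space
\[
\cA(g,h) = \{ w \in \cA \mid v_{by}\, w = w\, v_{gb,hy} \text{ for all } b \in \Omega,\ y \in \Omega' \}.
\]

\begin{theorem}\label{thm:criterion}
Suppose that $|\Omega| \ge 3$, and that there are doubly transitive groups $\Pi \le \Sym(\Omega)$ and $\Pi' \le \Sym(\Omega')$ such that
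\begin{equation}\label{eq:normalize}
1 \in \sum_{h \in \Pi'} \cA(g,h) \quad \text{for every } g \in \Pi,
\qquad
1 \in \sum_{g \in \Pi} \cA(g,h) \quad \text{for every } h \in \Pi'.
\end{equation}
Then $v$ is classical.
\end{theorem}

When $v$ is the matrix of a bijection, \eqref{eq:normalize} says that this bijection conjugates $\Pi$ to $\Pi'$.

\begin{proof}
Let $\cM$ be the C$^*$-algebra generated by the entries of $v$, and put
\begin{align*}
R(b_1,b_2,b_3,b_4) &= \sum_{y,z \in \Omega'} v_{b_1 y} v_{b_2 z} v_{b_3 y} v_{b_4 z}, &
R'(y_1,y_2,y_3,y_4) &= \sum_{b,c \in \Omega} v_{b y_1} v_{c y_2} v_{b y_3} v_{c y_4}.
\end{align*}

\begin{step}\label{st:central}
The function $R$ is $\Pi$-invariant, and the values of $R$ and $R'$ are central in $\cM$.
\end{step}

Given $g \in \Pi$, write $1 = \sum_h w_h$ with $w_h \in \cA(g,h)$.
Moving $w_h$ through four factors and renaming the summation indices, we get
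\[
R(b_1,b_2,b_3,b_4)\, w_h = w_h\, R(g b_1, g b_2, g b_3, g b_4).
\]
Summation over $h$ gives the invariance.
The same identity then shows that every value $\rho$ of $R$ commutes with each $w_h$.

Fix such a $\rho$ and put $T_{bc} = \sum_y v_{by} \rho v_{cy}$.
Then $T_{bc} w_h = w_h T_{gb,gc}$, hence $T_{bc} = T_{gb,gc}$ for all $g \in \Pi$.
By double transitivity, $T_{bc} = \delta_{bc} \alpha + \beta$ for some $\alpha, \beta \in \cM$.
Since $\sum_c v_{cz} v_{cy} = \delta_{zy}$, we obtain
\begin{equation}\label{eq:alpha-beta}
v_{by} \rho = \sum_c T_{bc} v_{cy} = \alpha v_{by} + \beta .
\end{equation}
Given $z, z' \in \Omega'$, we can choose $y \notin \{z,z'\}$ because $|\Omega'| \ge 3$.
Multiplying~\eqref{eq:alpha-beta} by $v_{bz}$ on the left and by $v_{bz'}$ on the right gives $v_{bz} \beta v_{bz'} = 0$.
Summing over $z$ and $z'$, we find $\beta = 0$.
Summing~\eqref{eq:alpha-beta} over $y$ now gives $\alpha = \rho$, so that~\eqref{eq:alpha-beta} says that $\rho$ is central.
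The claim for $R'$ follows by applying this argument to the transpose of $v$, using the second half of~\eqref{eq:normalize}.

\medskip
It is enough to prove commutativity in each irreducible representation of $\cM$.
We pass to such a representation without changing the notation, so that $R$ and $R'$ become scalar-valued.
For $b \in \Omega$ define
\[
E_b \colon \cM \to \cM, \qquad E_b(T) = \sum_y v_{by} T v_{by}.
\]
This map is positive, unital and idempotent, and its range commutes with the row $b$.

\begin{step}\label{st:E-commute}
We have $E_b E_c = E_c E_b$ for all $b, c \in \Omega$.
\end{step}

Consider the matrices over $\cM$ given by $W_{(y,z),(b,c)} = v_{by} v_{cz}$ and $\widetilde W_{(y,z),(b,c)} = v_{cz} v_{by}$.
Both are unitary, because $v$ is a magic unitary.
The entry of $W \widetilde W^*$ at $((y,z),(y',z'))$ is $R'(y,z,y',z')$.
Thus $R'$ is a scalar unitary matrix, and $W = R' \widetilde W$ reads
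\[
v_{by} v_{cz} = \sum_{y',z'} R'(y,z,y',z')\, v_{cz'} v_{by'}.
\]
By the unitarity of $R'$, we conclude that
\[
E_b E_c(T) = \sum_{y,z} (v_{by} v_{cz})\, T\, (v_{by} v_{cz})^* = \sum_{y',z'} (v_{cz'} v_{by'})\, T\, (v_{cz'} v_{by'})^* = E_c E_b(T).
\]

\begin{step}
The scalar matrices $M_b$ defined by $M_b(c,e) = R(b,c,b,e)$ are mutually commuting, doubly stochastic idempotents.
\end{step}

By definition $M_b(c,e) = \sum_z E_b(v_{cz}) v_{ez}$.
Summing over $c$ or over $e$ gives $1$.
We also get
\begin{equation}\label{eq:E-on-column}
E_b(v_{cz}) = \sum_e M_b(c,e)\, v_{ez}.
\end{equation}
Consequently $M_b(c,e) = \sum_z v_{ez} E_b(v_{cz}) v_{ez} \ge 0$.
Equation~\eqref{eq:E-on-column} says that applying $E_b$ to the entries of $v$ produces the matrix $M_b v$.
As $v$ is invertible, $E_b^2 = E_b$ and Step~\ref{st:E-commute} imply $M_b^2 = M_b$ and $M_b M_c = M_c M_b$.

\begin{step}
Each $M_b$ is the identity matrix.
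\end{step}

A doubly stochastic matrix is a contraction on $\ell^2(\Omega)$, so the idempotent $M_b$ is an orthogonal projection.
Let $\pi_b$ be the partition of $\Omega$ into the connected components of the relation $M_b(c,e) > 0$.
The formula
\[
\langle f, (1 - M_b) f \rangle = \frac12 \sum_{c,e} M_b(c,e)\, |f(c) - f(e)|^2
\]
shows that the range of $M_b$ consists of the functions that are constant on the blocks of $\pi_b$.
In particular, the block containing $c$ has $1/M_b(c,c)$ elements.
We have $M_b(b,b) = 1$.
By Step~\ref{st:central} and double transitivity, $M_b(c,c) = R(b,c,b,c)$ takes the same value for all $b \neq c$.
Hence there is an integer $m$ such that every $\pi_b$ consists of $\{b\}$ and of blocks of size $m$.

Let $b \neq c$, and let $B$ be the block of $\pi_b$ containing $c$.
Its indicator function is $m M_b \delta_c$, which is fixed by $M_c$ because $M_c M_b \delta_c = M_b M_c \delta_c = M_b \delta_c$.
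So $B$ is a union of blocks of $\pi_c$.
One of these is $\{c\}$ and the others have size $m$.
Thus $m = |B| \equiv 1 \pmod m$, which forces $m = 1$.

\medskip
Now~\eqref{eq:E-on-column} becomes $E_b(v_{cz}) = v_{cz}$, so $v_{cz}$ commutes with the row $b$ for all $b$, $c$ and $z$.
\end{proof}

\subsection{Transport along perspectivities}

Let $\Gamma$ be a graph without $4$-cycles, and fix an integer $j \ge 1$.
A \emph{perspective relation of range $j$} is a symmetric relation $P$ on the vertices such that, for each $(a,a') \in P$, the set
\[
\{ (b,b') \in N(a) \times N(a') \mid d(b,b') = j \}
\]
is the graph of a bijection $[a,a'] \colon N(a) \to N(a')$.
Note that $[a',a] = [a,a']^{-1}$.
A \emph{$P$-walk} is a sequence $\gamma = (a_0, \dots, a_m)$ with $(a_{i-1},a_i) \in P$ for all $i$.
The composite bijection $[\gamma] \colon N(a_0) \to N(a_m)$ is its \emph{projectivity}.
The projectivities of the $P$-walks from $a$ to $a$ form a group $\Pi(a) \le \Sym(N(a))$.
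Directly from the definition, for a $P$-walk $(a,p,\tilde a)$ we have
\begin{equation}\label{eq:fix-common}
[a,p,\tilde a]\, b = b \qquad (b \in N(a) \cap N(\tilde a)).
\end{equation}

In the rest of this section, $\Gamma$ and $\Gamma'$ are graphs without $4$-cycles, with perspective relations $P$ and $P'$ of the same range $j$.
We let $u$ be a quantum isomorphism from $\Gamma$ to $\Gamma'$ which is \emph{compatible} with them, in the sense that $u_{ax} u_{a'x'} = 0$ whenever exactly one of $(a,a') \in P$ and $(x,x') \in P'$ holds.

\begin{lemma}\label{lem:transport}
Let $\gamma = (a_0, \dots, a_m)$ be a $P$-walk and $\eta = (x_0, \dots, x_m)$ a $P'$-walk, and put $w_{\gamma,\eta} = u_{a_0 x_0} \cdots u_{a_m x_m}$.
Then
\[
u_{by}\, w_{\gamma,\eta} = w_{\gamma,\eta}\, u_{[\gamma] b, [\eta] y} \qquad (b \in N(a_0),\ y \in N(x_0)).
\]
\end{lemma}

\begin{proof}
The case $m = 0$ is Lemma~\ref{lem:rules}\eqref{it:adjacent}.
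Let $m = 1$, and put $b' = [\gamma] b$ and $y' = [\eta] y$.
By~\eqref{eq:dist}, the product $u_{a_0 x_0} u_{bz} u_{b'z'} u_{a_1 x_1}$ vanishes unless $z \in N(x_0)$, $z' \in N(x_1)$ and $d(z,z') = j$, that is, unless $z' = [\eta] z$.
Summing once over $z'$ with $z = y$, and once over $z$ with $z' = y'$, we get
\[
u_{a_0 x_0} u_{by} u_{a_1 x_1} = u_{a_0 x_0} u_{by} u_{b'y'} u_{a_1 x_1} = u_{a_0 x_0} u_{b'y'} u_{a_1 x_1}.
\]
Since the rows of adjacent vertices commute, this is the claim.
For $m > 1$, apply it successively to the factors of $w_{\gamma,\eta} = (u_{a_0 x_0} u_{a_1 x_1}) (u_{a_1 x_1} u_{a_2 x_2}) \cdots (u_{a_{m-1} x_{m-1}} u_{a_m x_m})$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $a$ be a vertex of $\Gamma$ with at least three neighbors.
Suppose that $\Pi(a)$ is doubly transitive, and that so is $\Pi(x)$ for every $x$ with $u_{ax} \neq 0$.
Then the rows of any two neighbors of $a$ commute.
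\end{proposition}

\begin{proof}
Fix $x$ with $u_{ax} \neq 0$, and let $\cA$ be the corner of the ambient C$^*$-algebra with unit $u_{ax}$.
By Lemma~\ref{lem:rules}\eqref{it:adjacent} and~\eqref{eq:dist}, the elements
\begin{equation}\label{eq:local-unitary}
v_{by} = u_{ax} u_{by} \qquad (b \in N(a),\ y \in N(x))
\end{equation}
form a magic unitary over $\cA$.
For closed walks $\gamma$ at $a$ and $\eta$ at $x$ as in Lemma~\ref{lem:transport}, that lemma gives $w_{\gamma,\eta} \in \cA([\gamma],[\eta])$.

Let $g = [\gamma] \in \Pi(a)$.
Inserting the row sums of the inner vertices of $\gamma$ into $u_{ax} u_{ax}$ and using compatibility, we find $u_{ax} = \sum_\eta w_{\gamma,\eta}$, where $\eta$ runs over the closed $P'$-walks at $x$ of the same length as $\gamma$.
This is the first half of~\eqref{eq:normalize} for the groups $\Pi(a)$ and $\Pi(x)$.
Fixing $\eta$ and inserting column sums gives the second half.
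By Theorem~\ref{thm:criterion}, $v$ is classical.

Hence $u_{ax} (u_{by} u_{cz} - u_{cz} u_{by}) = 0$ for $b, c \in N(a)$ and $y, z \in N(x)$.
If $y$ or $z$ lies outside $N(x)$, both terms vanish by Lemma~\ref{lem:rules}\eqref{it:adjacent} and~\eqref{eq:dist}.
It remains to sum over $x$.
\end{proof}

\section{The incidence graphs}

As we saw in Section~\ref{sec:prelim-polygons}, opposition is a perspective relation of range $n-2$ on the incidence graph of a generalized $n$-gon.
The next lemma is due to Knarr~\cite{Kna88}, see also~\cite[Section 1.5]{VM98}.
We give a proof for completeness.

\begin{lemma}\label{lem:2-trans}
In a thick generalized $n$-gon with $n \ge 3$, the group $\Pi(a)$ is doubly transitive for every vertex $a$ of the incidence graph.
\end{lemma}

\begin{proof}
Since $|N(a)| \ge 3$, it suffices to find, for distinct $b_0, b_1, b_2 \in N(a)$, an element that fixes $b_0$ and maps $b_1$ to $b_2$.
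Choose $\tilde a \in N(b_0) \setminus \{a\}$ and $f \in N(\tilde a) \setminus \{b_0\}$.

Let $i \in \{1,2\}$.
Extend $\tilde a, b_0, a, b_i$ to a non-backtracking walk of length $n$.
Its endpoint $e$ is opposite to $\tilde a$, and the vertex before $e$ is $[\tilde a,e] b_0$.
Put $m = [\tilde a,e] f$.
The walk $b_0, a, b_i, \dots, e, m$ is then non-backtracking of length $n$, and we have
\[
d(m,a) = d(m,\tilde a) = n-1, \qquad d(m,b_i) = d(m,f) = n-2.
\]
All neighbors of $m$ but one are opposite to $a$, and all but one are opposite to $\tilde a$.
By thickness, some $p_i \in N(m)$ is opposite to both.
The projectivity $[a,p_i,\tilde a]$ maps $b_i$ through $m$ to $f$, and it fixes $b_0$ by~\eqref{eq:fix-common}.
Therefore $[a,p_1,\tilde a,p_2,a]$ has the required property.
\end{proof}

\begin{theorem}\label{thm:incidence}
Let $\Gamma$ and $\Gamma'$ be the incidence graphs of a finite thick generalized $n$-gon and $n'$-gon, where $n, n' \ge 3$.
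Then every quantum isomorphism $u$ from $\Gamma$ to $\Gamma'$ is classical.
\end{theorem}

\begin{proof}
Since $\sum_{x,y} u_{ax} u_{by} = 1 = \sum_{a,b} u_{ax} u_{by}$, relation~\eqref{eq:dist} shows that the same distances occur in both graphs.
So $n = n'$, and $u$ is compatible with opposition.

\begin{step}\label{st:dist-two}
The rows of vertices at distance at most $2$ commute.
\end{step}

This follows from Lemma~\ref{lem:rules}\eqref{it:adjacent}, Proposition~\ref{prop:local} and Lemma~\ref{lem:2-trans}.

\begin{step}\label{st:opposite}
If $a$ and $a'$ are opposite and $d(x,\tilde x) = 2$, then $u_{ax} u_{a'x'} u_{a\tilde x} = 0$ for every $x'$.
\end{step}

Call this product $w$.
We may assume that $x'$ is opposite to both $x$ and $\tilde x$.
Let $t$ be the common neighbor of $x$ and $\tilde x$, choose $y \in N(x) \setminus \{t\}$, and put $\tilde y = [x,x',\tilde x] y$.
By~\eqref{eq:fix-common} we have $\tilde y \neq t$.
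Both $y$ and $\tilde y$ have distance $n-1$ from $x'$.
Let $m$ and $\tilde m$ be the vertices at distance $2$ from $x'$ on the geodesics from $x'$ to $y$ and to $\tilde y$.
The walks
\[
m, \dots, y, x, t \qquad \text{and} \qquad \tilde m, \dots, \tilde y, \tilde x, t
\]
are distinct, non-backtracking and of length $n-1$.
Hence $m \neq \tilde m$.

Let $b \in N(a)$.
As $[a,a',a]$ is the identity, Lemma~\ref{lem:transport} gives $u_{by} w = w u_{b\tilde y}$, and therefore
\begin{equation}\label{eq:by-w}
u_{by} w = u_{by}\, w\, u_{b\tilde y} = u_{ax} \bigl( u_{by} u_{a'x'} u_{b\tilde y} \bigr) u_{a\tilde x}.
\end{equation}
Let $c$ be the vertex at distance $2$ from $a'$ on the geodesic from $a'$ to $b$.
We insert the sum of the row $c$ on both sides of $u_{a'x'}$.
By~\eqref{eq:dist} and the uniqueness of geodesics, only one term survives:
\[
u_{by} u_{a'x'} u_{b\tilde y} = u_{by}\, u_{cm} u_{a'x'} u_{c\tilde m}\, u_{b\tilde y}.
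\]
This is zero, because the rows $c$ and $a'$ commute by Step~\ref{st:dist-two} and $m \neq \tilde m$.
So~\eqref{eq:by-w} vanishes for all $b \in N(a)$.
Since $u_{N(a),y}\, u_{ax} = u_{ax}$ by~\eqref{eq:sphere}, we get $w = 0$.

\begin{step}
Any two rows $a$ and $c$ commute.
\end{step}

We use induction on $k = d(a,c)$, and may assume $k \ge 3$.
Extend a geodesic from $a$ to $c$ to a geodesic $a, b, \dots, a'$ of length $n$, where possibly $a' = c$.
By induction, the row $b$ commutes with the rows $a$ and $c$.
Let $x \neq \tilde x$.
Then
\[
u_{ax} u_{cz} u_{a\tilde x} = \sum_y u_{ax} u_{by}\, u_{cz}\, u_{by} u_{a\tilde x}
\]
vanishes unless $x$ and $\tilde x$ have a common neighbor.
If they have one, then $d(x,\tilde x) = 2$.
We have $S_{k-1}(b) \cap S_{n-k}(a') = \{c\}$, because $d(b,a') = n-1$.
So Lemma~\ref{lem:rules}\eqref{it:unique} and Step~\ref{st:opposite} give
\[
u_{ax} u_{cz} u_{a\tilde x} = u_{b,S_{k-1}(z)} \sum_{x' \in S_{n-k}(z)} u_{ax} u_{a'x'} u_{a\tilde x} = 0.
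\]
Lemma~\ref{lem:rules}\eqref{it:sandwich} completes the induction.
\end{proof}

\section{The collinearity graphs}

To treat collinearity graphs we have to let a quantum isomorphism act on the lines.
Given real numbers $\alpha$ and $\beta$, let us say that a partial linear space is of \emph{type $(\alpha,\beta)$} if every line has at least three points and if, for distinct collinear points $a, b$ and every $c \in \{a,b\}^\perp$,
\begin{equation}\label{eq:type}
\alpha + \beta\, \bigl| \{a,b,c\}^\perp \bigr| =
\begin{cases}
1 & \text{if } c \in ab,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{proposition}\label{prop:lines}
Let $u$ be a quantum isomorphism between the collinearity graphs of two partial linear spaces of the same type $(\alpha,\beta)$.
For a line $L$ of the first space and a line $\ell$ of the second, the element
\begin{equation}\label{eq:def-U}
U_{L\ell} = u_{a,\ell}\, u_{b,\ell} \qquad (a, b \in L,\ a \neq b)
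\end{equation}
does not depend on $a$ and $b$.
The matrix $U$ is a magic unitary, and $u \oplus U$ is a quantum isomorphism between the incidence graphs.
\end{proposition}

\begin{proof}
By~\eqref{eq:sphere} we have $u_{a,t^\perp} = u_{a^\perp,t}$.
Hence, for all points $a$, $b$ and $t$,
\begin{equation}\label{eq:perp}
u_{a,t^\perp}\, u_{b,t^\perp} = u_{\{a,b\}^\perp,t}.
\end{equation}

\begin{step}\label{st:line-sum}
For distinct $a, b \in L$ and any point $t$, we have $u_{L,t} = \sum_{\ell \ni t} u_{a,\ell}\, u_{b,\ell}$.
\end{step}

Put $F = \sum_{z \in t^\perp} u_{a,z^\perp} u_{b,z^\perp}$.
Expanding directly, and then using~\eqref{eq:perp} instead, we obtain the two expressions
\[
F = \sum_{x,y} \bigl| \{x,y,t\}^\perp \bigr|\, u_{ax} u_{by},
\qquad
F = \sum_{e \in \{a,b\}^\perp} u_{e,t^\perp} = \sum_c \bigl| \{a,b,c\}^\perp \bigr|\, u_{ct}.
\]
Substituting them into $u_{a,t^\perp} (\alpha + \beta F) u_{b,t^\perp} = u_{a^\perp,t} (\alpha + \beta F) u_{b^\perp,t}$ gives
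\[
\sum_{x,y \in t^\perp} \bigl( \alpha + \beta\, | \{x,y,t\}^\perp | \bigr) u_{ax} u_{by}
= \sum_{c \in \{a,b\}^\perp} \bigl( \alpha + \beta\, | \{a,b,c\}^\perp | \bigr) u_{ct}.
\]
On the left only distinct collinear points $x, y$ contribute.
By~\eqref{eq:type}, the left side is thus the sum of $u_{ax} u_{by}$ over those pairs with $t \in xy$, and the right side is $u_{L,t}$.

\begin{step}
The elements $U_{L\ell}$ are well-defined projections, and $\sum_\ell U_{L\ell} = 1$.
\end{step}

Given $x \in \ell$, choose $t \in \ell \setminus \{x\}$.
Multiplying the identity of Step~\ref{st:line-sum} by $u_{ax}$ on the left, we get $u_{ax} u_{L,t} = u_{ax} u_{b,\ell}$.
The left side does not involve $b$.
Writing $p_a = u_{a,\ell}$ and summing over $x$, we see that $p_a p_b$ is independent of $b \in L \setminus \{a\}$.
So is its adjoint $p_b p_a$.
With a third point $c \in L$ we obtain
\[
p_a p_b = p_a p_c = p_b p_c = p_b p_a.
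\]
Hence the projections $p_a$, $a \in L$, commute, and all products of two of them with distinct indices agree.
Finally, $\sum_\ell U_{L\ell} = \sum_{x,y} u_{ax} u_{by} = 1$.

\begin{step}
The matrix $u \oplus U$ is a quantum isomorphism of the incidence graphs.
\end{step}

Applying the previous steps to the transpose of $u$, we get projections $U'_{L\ell} = u_{L,x} u_{L,y}$, for any distinct $x, y \in \ell$, which satisfy $\sum_L U'_{L\ell} = 1$ and $\sum_{L \ni c} U'_{L\ell} = u_{c,\ell}$.
Now
\[
|L| (|L| - 1)\, U_{L\ell} = \sum_{\substack{a,b \in L \\ a \neq b}} \ \sum_{\substack{x,y \in \ell \\ x \neq y}} u_{ax} u_{by} = |\ell| (|\ell| - 1)\, U'_{L\ell}.
\]
Projections that are positive multiples of each other are equal.
So $U = U'$ is a magic unitary, and
\begin{equation}\label{eq:incidence}
\sum_{\ell \ni t} U_{L\ell} = u_{L,t}, \qquad \sum_{L \ni c} U_{L\ell} = u_{c,\ell}.
\end{equation}
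These equations say that $u \oplus U$ intertwines the adjacency matrices of the incidence graphs.
\end{proof}

\begin{corollary}\label{cor:collinearity}
Every quantum isomorphism between the collinearity graphs of a finite thick generalized $n$-gon and $n'$-gon, where $n, n' \ge 4$, is classical.
In particular, $\rO^-(6,q)$ has no quantum symmetry for any prime power $q$.
\end{corollary}

\begin{proof}
The incidence graphs have no $6$-cycles, so $\{a,b\}^\perp = ab$ for distinct collinear points $a, b$.
Thus both spaces are of type $(1,0)$, and we can combine Proposition~\ref{prop:lines} with Theorem~\ref{thm:incidence}.
The last claim follows from (P4).
\end{proof}

\section{The polar graphs of higher rank}\label{sec:polar}

\begin{theorem}\label{thm:polar}
Let $X$ be a finite classical polar graph of rank $r \ge 2$ that is not of the form $\rO^+(4,q)$.
Then $X$ has no quantum symmetry.
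\end{theorem}

\begin{proof}
We use induction on $r$.
The case $r = 2$ is contained in Corollary~\ref{cor:collinearity} by (P4).
Let $r \ge 3$, and let $u$ be a quantum isomorphism from $X$ to itself.

By (P3), the number $\nu_2$ of points orthogonal to a line and the number $\nu_3$ of points orthogonal to a plane are constants.
Let $L$ be a line in a plane $\pi$.
A plane perfectly paired with $\pi$ contains a point orthogonal to $L$ but not to $\pi$, so $\nu_2 > \nu_3$.
The polar space is therefore of type $(\alpha,\beta)$ with $\beta = (\nu_2 - \nu_3)^{-1}$ and $\alpha = -\nu_3 \beta$.
By Proposition~\ref{prop:lines}, $u$ extends to a quantum isomorphism $u \oplus U$ from the incidence graph $\Gamma$ to itself.
From now on, rows are those of $u \oplus U$.

For lines $K$ and $L$, let $\kappa(K,L)$ be the number of orthogonal pairs of points in $K \times L$.
With $s = |\bF|$, it equals $(s+1)^2$, $2s+1$ or $s+1$, according as the pairing between $K$ and $L$ has rank $0$, $1$ or $2$.
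In the last case we call the lines \emph{opposite}.
If $B$ is the point-line incidence matrix, then $\kappa = B^{\mathsf T} (A_X + I) B$.
So $\kappa U = U \kappa$ by~\eqref{eq:incidence}, and Lemma~\ref{lem:intertwiner} gives
\begin{equation}\label{eq:kappa}
U_{Kk} U_{L\ell} = 0 \quad \text{unless} \quad \kappa(K,L) = \kappa(k,\ell).
\end{equation}

\begin{step}\label{st:collinear}
The rows of collinear points commute.
\end{step}

Opposite lines are disjoint, and collinearity is a bijection between their points.
Thus opposition of lines is a perspective relation of range $2$ on $\Gamma$, and $u \oplus U$ is compatible with it by~\eqref{eq:kappa}.
By Proposition~\ref{prop:local}, it suffices to show that $\Pi(L)$ is doubly transitive for every line $L$.

Let $b_0, b_1, b_2 \in L$ be distinct.
Choose a plane $\pi \supset L$, a second line $\tilde L$ of $\pi$ through $b_0$, and a point $f \in \tilde L \setminus \{b_0\}$.
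Let $\pi'$ be a plane perfectly paired with $\pi$.
For $i = 1, 2$, let $p_i$ be a third point on the line $b_i f$, and let $M_i$ be the line $p_i^\perp \cap \pi'$.
The only point of $\pi$ orthogonal to $M_i$ is $p_i$, which lies neither on $L$ nor on $\tilde L$.
So $M_i$ is opposite to both lines.
The point of $M_i$ orthogonal to $b_i$ is also orthogonal to $p_i$, hence to $f$.
Thus $[L,M_i,\tilde L]$ maps $b_i$ to $f$, and it fixes $b_0$ by~\eqref{eq:fix-common}.
It follows that $[L,M_1,\tilde L,M_2,L]$ fixes $b_0$ and maps $b_1$ to $b_2$, as required.

\begin{step}\label{st:span}
Let $a$ and $c$ be non-orthogonal points.
If $u_{ax} u_{cz} u_{a\tilde x} \neq 0$, then $z$ is orthogonal to neither $x$ nor $\tilde x$, and $\{x,z\}^\perp \subset \tilde x^\perp$.
\end{step}

Here we follow the last step in the proof of~\cite[Theorem 4.3]{SY25}.
The first claim is~\eqref{eq:dist}.
Suppose that $t \in \{x,z\}^\perp \setminus \tilde x^\perp$, and consider the projection $D = u_{a,t^\perp} u_{c,t^\perp} = u_{\{a,c\}^\perp,t}$ from~\eqref{eq:perp}.
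By Step~\ref{st:collinear} it commutes with the row $c$, so that
\[
u_{ax} u_{cz} = u_{ax} D u_{cz} = u_{ax} u_{cz} D.
\]
But $D \le u_{a,t^\perp}$ implies $D u_{a\tilde x} = 0$, a contradiction.

\begin{step}
The theorem holds for $X = \rO^+(6,q)$.
\end{step}

If $x$ and $z$ are not orthogonal, the orthogonal complement of their span is a hyperbolic quadratic space of dimension $4$, which is spanned by its singular vectors.
So $\{x,z\}^\perp \subset \tilde x^\perp$ forces $\tilde x$ to lie in the span of $x$ and $z$.
The only singular points of this span are $x$ and $z$.
By Step~\ref{st:span}, we get $u_{ax} u_{cz} u_{a\tilde x} = 0$ for non-orthogonal $a, c$ and $x \neq \tilde x$.
Lemma~\ref{lem:rules}\eqref{it:sandwich} and Step~\ref{st:collinear} show that $u$ is classical.

\medskip
From now on we assume that $X$ is not of the form $\rO^+(6,q)$.

\begin{step}\label{st:concurrent}
The rows of two lines through a common point $a$ commute.
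\end{step}

For $u_{ax} \neq 0$, consider the magic unitary $(u_{ax} U_{Kk})_{K \ni a,\, k \ni x}$ as in~\eqref{eq:local-unitary}.
By (P2), \eqref{eq:kappa} and the remark after~\eqref{eq:sphere}, it is a quantum isomorphism between the polar graphs of the residues at $a$ and at $x$.
These graphs are isomorphic, have rank $r-1$, and are not of the form $\rO^+(4,q)$.
By induction this magic unitary is classical.
We sum over $x$ as at the end of the proof of Proposition~\ref{prop:local}.

\begin{step}
The rows of non-orthogonal points $a$ and $c$ commute.
\end{step}

The point $c$ is the only common neighbor in $\Gamma$ of two lines through it.
By Lemma~\ref{lem:rules}\eqref{it:unique}, it is therefore enough to show that the row $a$ commutes with the row of every line $L \ni c$.
Let $b$ be the point of $L$ collinear with $a$, so that $b \notin \{a,c\}$, and put $K = ab$.
The row $K$ commutes with the row $a$ by Lemma~\ref{lem:rules}\eqref{it:adjacent}, and with the row $L$ by Step~\ref{st:concurrent}.
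For $x \neq \tilde x$, the element
\[
u_{ax} U_{L\ell} u_{a\tilde x} = \sum_k u_{ax} U_{Kk}\, U_{L\ell}\, U_{Kk} u_{a\tilde x}
\]
thus vanishes unless $x$ and $\tilde x$ are collinear.
Assume that they are.
By~\eqref{eq:def-U} and Step~\ref{st:collinear},
\begin{equation}\label{eq:last}
u_{ax} U_{L\ell} u_{a\tilde x} = u_{b,\ell} \sum_{z \in \ell} u_{ax} u_{cz} u_{a\tilde x}.
\end{equation}
By (P1) in the residue at $x$, some line $k \ni x$ is not orthogonal to the line $x \tilde x$.
Then $k \cap \tilde x^\perp = \{x\}$.
If $z$ is not orthogonal to $x$, the point of $k$ orthogonal to $z$ is different from $x$, so it belongs to $\{x,z\}^\perp \setminus \tilde x^\perp$.
Step~\ref{st:span} now shows that every term in~\eqref{eq:last} is zero.
By Lemma~\ref{lem:rules}\eqref{it:sandwich}, the rows $a$ and $L$ commute.

\medskip
Together with Step~\ref{st:collinear}, this proves that $u$ is classical.
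\end{proof}

\end{document}
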